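\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\partial}
\newcommand{\cA}{{\cal A}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathop{\rm vol}\nolimits}
\newcommand{\ind}{\mathop{\rm ind}\nolimits}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\begin{center}
\large\bf UNIFORM AND NON-UNIFORM COMPOSITE FLUXBRANES\\ WITH GENERAL INTERSECTIONS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Ivashchuk's family of composite fluxbranes is enlarged by solutions that depend on a worldvolume coordinate. Models with positive kinetic terms and a block-diagonal stress tensor are considered, with an arbitrary, possibly degenerate, quasi-Cartan matrix $(A_{ss'})$. The uniform solutions are shown to be globally regular and of finite flux. Regular static fluxbranes with a localized periodic modulation along the flux tube are proved to exist if and only if some $A_{ss'}$ is negative. They branch off from every uniform solution that has an unstable cylindrical mode. For intersections related to a semisimple Lie algebra $\cG$ of rank $r$, the number of such modes is exactly $(\dim\cG-3r)/2$, the number of non-simple positive roots, for all charges. The count uses the conjectured polynomial structure of the governing functions $H_s$, which is derived for all $\cG$ from the theory of Toda systems. In particular, all four-dimensional Melvin-like solutions with $r$ gauge fields related to simple Lie algebras of rank $r\ge2$ are unstable and have non-uniform companions.
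\end{abstract}

\section{Introduction}

The Melvin flux tube \cite{Melv} has many multidimensional analogues, called fluxbranes, the first of which were found in \cite{GW,GM}. A large family with nearly arbitrary intersection rules was obtained by Ivashchuk \cite{Iv}. Its members depend only on a radial variable $\rho$, and we call them {\em uniform}. They are governed by functions $H_s(z)$ of $z=\rho^2$, one for each brane $s\in S$, which solve the master equations
\begin{equation}\label{master}
\frac{d}{dz}\Bigl(\frac{z}{H_s}\frac{dH_s}{dz}\Bigr)=P_s\prod_{s'\in S}H_{s'}^{-A_{ss'}},\qquad H_s(+0)=1 .
\end{equation}
In \cite{Iv} the quasi-Cartan matrix $A=(A_{ss'})$ is non-degenerate, and the interval of existence of $H_s$ is left undetermined. It was conjectured there that the $H_s$ are polynomials when $A$ is the Cartan matrix of a semisimple Lie algebra.

Later work has dealt mainly with these polynomials and with the flux integrals \cite{Iflux}. The review \cite{BI} lists the polynomials for ranks up to five and for $E_6$, and treats the general statement as a conjecture. For positive $P_s$, however, it can be read off from the solution theory of Toda systems \cite{Kos,LS,KLNW}. Radial solutions of two-component systems with non-Cartan matrices were studied in \cite{GGW,PT}.

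Less is known about the solutions that lie near a uniform fluxbrane. The Melvin universe is stable under cylindrical perturbations \cite{Melv2,Th}, and uniqueness theorems are available for static axisymmetric solutions with Melvin asymptotics and a single gauge field \cite{His,Rog}. Here we show that intersecting fluxbranes can behave differently. They can be unstable, and they can have static non-uniform companions, much as black strings do \cite{GL,Gub}. We determine for which matrices $A$ this happens. We know of no earlier construction of these solutions or count of their unstable modes.

In Sect.~2 the field equations are reduced for fields depending on two variables. In Sect.~3 we prove global existence of the uniform solutions for any $A$ and state the main result, Theorem~2. Sect.~4 gives a short proof of the polynomial conjecture by the known Toda method, since the main result depends on it. Theorem~2 is proved in Sects.~5 and~6. Examples are given in Sect.~7.

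\section{Weyl-type $p$-brane solutions with general intersection rules}

\subsection{The model}

We use the action of \cite{Iv} with the standard signs of the kinetic terms,
\begin{equation}\label{act}
\int d^Dx\sqrt{|g|}\,\Bigl\{R[g]-h_{\alpha\beta}\,\p_M\varphi^\alpha\p^M\varphi^\beta-\sum_a\frac{1}{n_a!}e^{2\lambda_a(\varphi)}(F^a)^2\Bigr\}.
\end{equation}
Here $(h_{\alpha\beta})$ is a constant positive definite matrix, $F^a$ is a closed $n_a$-form, and $\lambda_a(\varphi)=\lambda_{\alpha a}\varphi^\alpha$. The manifold is
\[
M=\R^2_{(\rho,\phi)}\times\R_t\times\R_\eta\times M_2\times\dots\times M_n ,
\]
where $\rho,\phi$ are polar coordinates and $t$ is time. The spaces $(M_i,g^i)$ are oriented, Riemannian and Ricci-flat, of dimensions $d_i$. The $\phi$-circle is denoted by $M_1$, so $d_1=1$. For $I\subset\{1,\dots,n\}$ let $d(I)=\sum_{i\in I}d_i$, and let $\vol(I)$ be the product of the volume forms of $M_i$, $i\in I$.

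Let $S$ be a set of $r$ branes. A brane $s$ is specified by a form label $a_s$, a sign $\chi_s$ and a set $I_s\ni1$. Electric branes have $\chi_s=1$ and $d(I_s)=n_{a_s}-1$. Magnetic branes have $\chi_s=-1$ and $d(I_s)=D-n_{a_s}-1$.

\subsection{Restrictions on brane configurations}

Two restrictions are imposed on pairs $s\neq s'$ with $a_s=a_{s'}$.

\head{Restriction 1.} {\em If $\chi_s=\chi_{s'}$, then $d(I_s\cap I_{s'})\le d(I_s)-2$.}

\head{Restriction 2.} {\em If $\chi_s\ne\chi_{s'}$, then $d(I_s\cap I_{s'})\ge2$.}

\medskip
Both are void when each brane has its own form. The first is that of \cite{Iv}. The second is stronger than the one in \cite{Iv}, which allows $d(I_s\cap I_{s'})=1$. It is needed only for fields depending on two variables.

\subsection{Brane vectors and scalar products}

Put $d_0=1$. Let $\E$ be the Euclidean space of vectors $y=(y^0,\dots,y^n;y^\alpha)$ with
\[
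\sum_{i=0}^nd_iy^i=0,\qquad |y|^2=(y,y)=\sum_{i=0}^nd_i(y^i)^2+h_{\alpha\beta}y^\alpha y^\beta .
\]
The $U$-vectors of \cite{IMC} are represented by $u_s\in\E$, where
\[
u_s^i=\delta_{iI_s}-\frac{d(I_s)}{D-2},\qquad u_s^\alpha=-\chi_sh^{\alpha\beta}\lambda_{\beta a_s},
\]
and $\delta_{iI}$ is the indicator of $i\in I$. Their Gram matrix is
\begin{equation}
B_{ss'}=(u_s,u_{s'})=d(I_s\cap I_{s'})-\frac{d(I_s)d(I_{s'})}{D-2}+\chi_s\chi_{s'}h^{\alpha\beta}\lambda_{\alpha a_s}\lambda_{\beta a_{s'}} .
\end{equation}
The vector $u_*$ whose only non-zero components are $u_*^1=1$ and $u_*^0=-1$ satisfies
\begin{equation}\label{ustar}
(u_*,u_s)=1\quad(s\in S),\qquad |u_*|^2=2 .
\end{equation}
Hence $K_s=B_{ss}>0$. As in \cite{Iv}, put $h_s=1/K_s$ and $A_{ss'}=2B_{ss'}h_{s'}$. We do not assume $\det A\neq0$. For any $y\in\E$ we write
\[
y_s=(u_s,y).
\]

\subsection{Weyl-type solutions}

Let $(\sigma,\bar\sigma,\theta)$ be either $(\eta,t,+1)$ or $(t,\eta,-1)$. For functions $y\in\E$, $\cA_s$ and $\gamma$ of $(\rho,\sigma)$, put $\Phi_s=\rho\cA_s$ and
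\begin{gather}
g=e^{2y^1}\bigl\{e^{2\gamma}(d\rho^2+\theta\,d\sigma^2)+\rho^2d\phi^2\bigr\}-\theta e^{2y^0}d\bar\sigma^2+\sum_{i=2}^ne^{2y^i}g^i,\label{met}\\
\varphi^\alpha=y^\alpha,\qquad F^a=\sum_{s:\,a_s=a}{\cal F}^s .\label{mat}
\end{gather}
Here ${\cal F}^s=d\Phi_s\wedge\vol(I_s)$ for an electric brane and ${\cal F}^s=e^{-2\lambda_{a_s}(\varphi)}*[d\Phi_s\wedge\vol(I_s)]$ for a magnetic one.

We regard $\cA_s$ as the azimuthal vector field $\cA_s\rho^{-1}\p_\phi$ on the plane. A configuration is {\em regular} if $y$ and these vector fields are smooth everywhere, the axis included. For $b,c\in\{\rho,\sigma\}$ denote
\begin{gather*}
\cD=\p_\rho+\rho^{-1},\qquad \Delta=\cD\,\p_\rho,\qquad E_s=e^{-2y_s}\bigl[(\cD\cA_s)^2+\theta(\p_\sigma\cA_s)^2\bigr],\\
T_{bc}=(\p_by,\p_cy)+\rho^{-2}\sum_se^{-2y_s}\p_b\Phi_s\,\p_c\Phi_s .
\end{gather*}
The next statement is a version of the sigma-model reduction of \cite{IMC}.

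\head{Proposition 1.} {\em Let $(y,\cA_s)$ be a regular solution of
\begin{gather}
\Delta y+\theta\,\p_\sigma^2y=-\sum_sE_su_s,\label{E1}\\
\p_\rho(e^{-2y_s}\cD\cA_s)+\theta\,\p_\sigma(e^{-2y_s}\p_\sigma\cA_s)=0,\label{E2}
\end{gather}
and put
\begin{equation}\label{E3}
\gamma=\frac12\int_0^\rho(T_{\rho\rho}-\theta T_{\sigma\sigma})\,\rho\,d\rho .
\end{equation}
Then (\ref{met}), (\ref{mat}) is a smooth solution of the field equations of (\ref{act}).}

\head{Proof.} By the Restrictions, orthonormal monomials of two branes with the same form label differ in at least two factors. So there are no cross terms in $(F^a)^2$ or in the stress tensor. A magnetic brane contributes like an electric one with $\lambda\to-\lambda$.

The metric is a warped product over the $(\rho,\sigma)$-surface, with the $\bar\sigma$-line as the fibre $i=0$. The scale factors are $e^{x^i}$, where $x^i=y^i+\delta^i_1\ln\rho$, and the volume density of the fibres is $\rho$. The equations for the forms are therefore (\ref{E2}). The Ricci eigenvalue along the $i$-th fibre is $-e^{-2y^1-2\gamma}(\Delta+\theta\p_\sigma^2)x^i$, and its source is $e^{-2y^1-2\gamma}\sum_su_s^iE_s$. Together with the scalar equations this gives (\ref{E1}).

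Up to a pure trace, the Ricci tensor on the base is $-\nabla_b\nabla_c\ln\rho-\sum_id_i\,\p_bx^i\p_cx^i$. The trace-free equations on the base thus read
\[
\p_\rho\gamma=\tfrac12\rho\,(T_{\rho\rho}-\theta T_{\sigma\sigma}),\qquad \p_\sigma\gamma=\rho\,T_{\rho\sigma}.
\]
The function (\ref{E3}) solves both, because (\ref{E1}) and (\ref{E2}) imply $\p_\rho(\rho T_{\rho\sigma})=\frac12\rho\,\p_\sigma(T_{\rho\rho}-\theta T_{\sigma\sigma})$.

The Einstein tensor now differs from the stress tensor by $\psi$ times the fibre metric, for some function $\psi(\rho,\sigma)$. The Bianchi identity gives $\psi\,d\ln\rho=0$, so $\psi=0$. Finally, $\gamma/\rho^2$ is smooth, so the metric is smooth on the axis. \fin

\section{Generalized fluxbrane solutions}

\subsection{Uniform solutions}

Choose charges $Q_s\neq0$ and put $P_s=K_sQ_s^2/4$. If the $H_s$ solve (\ref{master}), then
\begin{equation}\label{unif}
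y=Y(\rho)\equiv-\sum_sh_su_s\ln H_s,\qquad \cD\cA_s=Q_se^{2Y_s},\qquad\gamma=\sum_sh_s\ln H_s
\end{equation}
solves (\ref{E1})--(\ref{E3}). For $\gamma$ this follows from (\ref{first}) below. Up to the signs of the $Q_s$, these are the solutions of \cite{Iv}. Denote
\[
f_s=Q_se^{Y_s},\qquad w_s=\rho^2f_s^2,\qquad \mu_s=\int_0^\rho f_s^2\rho\,d\rho,\qquad p_s=1+\rho Y_s' .
\]
A prime is $\p_\rho$, and a dot will be the derivative in $\tau=\ln\rho$. The master equations give $\dot H_s/H_s=K_s\mu_s$ and
\begin{equation}\label{ode}
\dot\mu_s=w_s,\qquad\dot w_s=2p_sw_s,\qquad p_s=1-\sum_{s'}B_{ss'}\mu_{s'} .
\end{equation}

\head{Theorem 1.} {\em For any brane set and any charges, (\ref{master}) has a unique solution, and it is analytic and positive on $[0,+\infty)$. The limits $m_s=\mu_s(\infty)$ satisfy $\sum_sm_s\le4$, so the fluxes $2\pi\Phi_s(\infty)=2\pi m_s/Q_s$ are finite. Moreover, $p_s(\infty)<0$ for all $s$.}

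\head{Proof.} Since $H_s(+0)=1$, the quantity $z\,d\ln H_s/dz$ has a limit at $z=0$, and this limit must be zero. So (\ref{master}) is equivalent to
\[
\ln H_s(z)=P_s\int_0^z\ln(z/z_1)\prod_{s'}H_{s'}(z_1)^{-A_{ss'}}dz_1 .
\]
By the contraction principle this has a unique local solution, which is analytic. Eqs.~(\ref{ode}) have the first integral
\begin{equation}\label{first}
\Bigl|\sum_s\mu_su_s\Bigr|^2+\sum_sw_s=2\sum_s\mu_s .
\end{equation}
By (\ref{ustar}), $(\sum\mu_s)^2\le2|\sum\mu_su_s|^2\le4\sum\mu_s$. Hence the positive increasing functions $\mu_s$ obey $\sum\mu_s\le4$, and the solution is global.

Each $w_s$ is integrable in $\tau$, so $p_s(\infty)\le0$. Suppose that $Z=\{s:p_s(\infty)=0\}$ is not empty, and put $\hat\mu_s=m_s-\mu_s$. For $s\notin Z$ the function $\hat\mu_s$ decays exponentially in $\tau$. For $s\in Z$ we have $p_s=\sum_{s'}B_{ss'}\hat\mu_{s'}$. The positive function ${\cal E}=\sum_Zw_s+|\sum_Z\hat\mu_su_s|^2$ therefore satisfies
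\[
\dot{\cal E}=2\sum_{s\in Z}w_s\sum_{s'\notin Z}B_{ss'}\hat\mu_{s'}=O(e^{-c\tau})\,{\cal E},\qquad c>0 .
\]
So $\cal E$ has a positive limit. This is impossible, since $\hat\mu_s\to0$ and the $w_s$ are integrable. \fin

By (\ref{ode}) it follows that, for some $\delta>0$ and all $j\ge0$,
\begin{equation}\label{decay}
|\nabla^jf_s|\le C_j(1+\rho)^{-1-\delta},\qquad|\nabla^{j+1}Y|\le C_j(1+\rho)^{-1}.
\end{equation}

\subsection{Linearized equations}

Perturb (\ref{unif}) by adding $\xi$ to $y$ and $e^{Y_s}b_s$ to $\cA_s$, and put $\Psi=(\xi,b)$. Let $\cD_s=\p_\rho+p_s/\rho$. Its adjoint in $L^2(\rho\,d\rho)$ is $\cD_s^*=-\p_\rho+Y_s'$, and $\cD_s^*f_s=0$. The linearization of (\ref{E1}), (\ref{E2}) is $\theta\,\p_\sigma^2\Psi=L\Psi$, where
\begin{equation}\label{L}
L\Psi=\Bigl(-\Delta\xi+2\sum_sf_s(f_s\xi_s-\cD_sb_s)u_s,\ \ \cD_s^*(\cD_sb_s-2f_s\xi_s)\Bigr).
\end{equation}
The quadratic form of $L$ is
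\begin{equation}\label{q}
q[\xi,b]=\int_0^\infty\Bigl\{|\xi'|^2+\sum_s\bigl[(\cD_sb_s-2f_s\xi_s)^2-2f_s^2\xi_s^2\bigr]\Bigr\}\rho\,d\rho .
\end{equation}

We again view the $b_s$ as azimuthal vector fields, and write $W^j$ for the $L^2$-Sobolev spaces. We have
\[
\cD_s^*\cD_s=-\Delta+\rho^{-2}+(Y_s')^2+Y_s'/\rho-Y_s'' .
\]
Thus $L$ is minus the Laplacian of the plane plus a first-order operator with smooth decaying coefficients. It is self-adjoint on $W^2$ and bounded below, and its essential spectrum is $[0,\infty)$.

An eigenfunction $\Psi_0$ with eigenvalue $-\kappa^2<0$ gives an {\em unstable mode} $e^{\kappa t}\Psi_0$. Let $N$ be the number of negative eigenvalues of $L$, counted with multiplicity. A point of the plane has zero capacity, so $N$ equals the index of $q$ on $C_0^\infty(0,\infty)$. By the index we mean the largest dimension of a subspace on which a form is negative definite.

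\subsection{The main result}

A {\em non-uniform fluxbrane} is a regular static solution ($\sigma=\eta$) with $y$ and $\cA_s$ periodic in $\eta$, for which
\[
T_{\eta\eta}=|\p_\eta y|^2+\sum_se^{-2y_s}(\p_\eta\cA_s)^2
\]
is not identically zero and tends to zero as $\rho\to\infty$, uniformly in $\eta$. Since $\rho$ is the volume density of the fibres, a dependence on $\sigma$ cannot be removed by changing the base coordinates.

\head{Theorem 2.} {\em Let the brane set obey Restrictions 1 and 2.

{\bf (i)} Non-uniform fluxbranes exist if and only if $A_{ss'}<0$ for some $s,s'$.

{\bf (ii)} $N$ is finite. If all $A_{ss'}\ge0$, then $N=0$ for all charges. Otherwise $N\ge1$ on a non-empty open set of charges. If $A$ is non-degenerate and indecomposable, with $A_{ss'}\le0$ for $s\ne s'$, then $N\ge r-1$ for all charges.

{\bf (iii)} If $A$ is the Cartan matrix of a semisimple Lie algebra $\cG$, then for all charges
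\begin{equation}\label{count}
N=\tfrac12(\dim\cG-3r).
\end{equation}

{\bf (iv)} Let a uniform solution have $N\ge1$, and let $-\kappa^2$, $\kappa>0$, be the lowest eigenvalue of $L$. For each small $\eps>0$ there is a non-uniform fluxbrane with modulation of amplitude $\eps$ and period $2\pi/\kappa+O(\eps)$. It tends locally to the uniform solution as $\eps\to0$. It has finite fluxes, and it is geodesically complete if the $M_i$ are complete.

{\bf (v)} Under the assumptions of (iv), let $L\Psi_0=-\kappa^2\Psi_0$, $\Psi_0\neq0$. The non-linear equations have a regular solution on some interval $t\le t_0$ whose deviation from the uniform solution is $\Psi=e^{\kappa t}\Psi_0+O(e^{2\kappa t})$ in $W^3$. In particular, the uniform solution is non-linearly unstable.}

\head{Remark 1.} $N$ counts modes within the ansatz (\ref{met}), (\ref{mat}). Thus $N\ge1$ implies instability in the full model, whereas $N=0$ excludes growing modes in this class only.

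\section{Polynomial structure of $H_s$ for Lie algebras}

Let $A$ be the Cartan matrix of a semisimple Lie algebra $\cG$. Take Chevalley generators $X_s^\pm,\alpha_s^\vee$, simple roots $\alpha_s$ with $\alpha_s(\alpha_{s'}^\vee)=A_{ss'}$, and fundamental weights $\omega_s$. Then $\alpha_s=\sum_{s'}A_{ss'}\omega_{s'}$. Let $|s\rangle$ be a highest vector of weight $\omega_s$, and let $\langle s|$ be the dual weight covector, with $\langle s|s\rangle=1$. Put $n_s=2\sum_{s'}(A^{-1})_{ss'}$. The elements
\begin{equation}\label{triple}
X^+=\sum_sX_s^+,\qquad X^0=\sum_sn_s\alpha_s^\vee,\qquad X^-=\sum_sn_sX_s^-
\end{equation}
span the principal $sl(2)$ subalgebra \cite{Kos59}, and $\alpha_s(X^0)=2$.

\head{Proposition 2.} {\em For arbitrary $P_s\ne0$ the solution of (\ref{master}) is the polynomial
\begin{equation}\label{poly}
H_s(z)=\sum_{j=0}^{n_s}\frac{z^j}{(j!)^2}\langle s|(X^+)^j(X_P^-)^j|s\rangle,\qquad X_P^-=\sum_{s'}P_{s'}X_{s'}^- ,
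\end{equation}
and its degree is exactly $n_s$.}

\medskip
This is the Conjecture of \cite{Iv}. The proof below is the matrix-element method of Kostant \cite{Kos} and of Leznov and Saveliev \cite{LS}; compare also \cite{KLNW}. We claim no novelty for it.

\head{Proof.} In the fundamental representation the largest eigenvalue of $X^0$ is $n_s$, and it is simple. By $sl(2)$ theory the smallest is $-n_s$, and it is also simple. Hence $(X_P^-)^j|s\rangle=0$ for $j>n_s$.

Let $G=e^{xX^+}e^{\bar xX_P^-}$, and define $H_s$ by (\ref{poly}). Then $\langle s|G|s\rangle=H_s(x\bar x)$. Since $X_{s'}^-|s\rangle=0$ and $\langle s|X^+_{s'}=0$ for $s'\neq s$,
\[
H_s^2\,\p_x\p_{\bar x}\ln H_s(x\bar x)=P_s\det\begin{pmatrix}\langle s|G|s\rangle&\langle s|GX_s^-|s\rangle\\ \langle s|X_s^+G|s\rangle&\langle s|X_s^+GX_s^-|s\rangle\end{pmatrix}.
\]
Near the identity use the Gauss decomposition $G=G_-G_0G_+$. Then $H_s=G_0^{\omega_s}$. The factor $G_+$ acts unitriangularly on the pair $|s\rangle$, $X_s^-|s\rangle$, and $G_-$ does so on the pair $\langle s|$, $\langle s|X_s^+$. So the determinant equals $G_0^{2\omega_s-\alpha_s}=H_s^2\prod_{s'}H_{s'}^{-A_{ss'}}$. With $z=x\bar x$ this is (\ref{master}).

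The vector $(X_P^-)^{n_s}|s\rangle$ lies in a single weight space. Hence the coefficient of $z^{n_s}$ is a constant times one monomial in the $P_{s'}$. For $P_{s'}=n_{s'}$ the solution of (\ref{master}) is $(1+z)^{n_s}$, so the constant is not zero. \fin

\section{The number of unstable modes}

In this section we prove parts (ii) and (iii) of Theorem 2.

\subsection{Matrices with non-negative entries}

On $C_0^\infty(0,\infty)$ the following identity holds:
\begin{multline}\label{squares}
q=\int_0^\infty\Bigl\{\Bigl|\xi'+\sum_sf_sb_su_s\Bigr|^2+\sum_s(b_s'-f_s\xi_s)^2+\sum_s\Bigl(\frac{p_s}{\rho}b_s-f_s\xi_s\Bigr)^2\\
+\sum_{s<s'}B_{ss'}(f_sb_{s'}-f_{s'}b_s)^2\Bigr\}\rho\,d\rho .
\end{multline}
Indeed, $(\rho f_s)'=p_sf_s$ and $p_s'=-\rho\sum_{s'}B_{ss'}f_{s'}^2$. With these relations, the braces in (\ref{q}) and (\ref{squares}) differ by $\rho^{-1}\p_\rho\sum_s(p_sb_s^2-2\rho f_sb_s\xi_s)$. Hence $N=0$ when all $A_{ss'}\ge0$.

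\subsection{Reduction to the sphere}

By stereographic projection, functions of $\rho$ become zonal functions on the unit sphere $S^2$, and the Dirichlet integral is unchanged. For zonal $\xi\in W^1(S^2)$ put
\begin{align*}
q_1[\xi]&=\int_0^\infty\Bigl(|\xi'|^2-2\sum_sf_s^2\xi_s^2\Bigr)\rho\,d\rho,\\
q_2[\xi]&=q_1[\xi]+\sum_s\frac4{m_s}\Bigl(\int_0^\infty f_s^2\xi_s\,\rho\,d\rho\Bigr)^2 .
\end{align*}
The component of $\xi$ orthogonal to all $u_s$ contributes only its Dirichlet integral. In computing indices we therefore take $\xi$ with values in the span of the $u_s$.

\head{Lemma.} {\em $N=\ind q_2<\infty$. If $\det A\ne0$, then $N$ is the index of $q_1$ on the subspace where all $\int f_s^2\xi_s\,\rho\,d\rho$ vanish, and}
\begin{equation}\label{lem}
N=\ind q_1-r .
\end{equation}

\head{Proof.} The kernel of $\cD_s^*$ is spanned by $f_s$, and $\|f_s\|^2=m_s$. So $\cD_sC_0^\infty$ is dense in the orthogonal complement of $f_s$ in $L^2(\rho\,d\rho)$. It follows that $\inf_bq[\xi,b]=q_2[\xi]$.

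A negative subspace for $q$ projects injectively onto a negative subspace for $q_2$. Conversely, $C_0^\infty(0,\infty)$ is dense in the zonal part of $W^1(S^2)$, so a finite-dimensional negative subspace for $q_2$ may be taken in $C_0^\infty$. It lifts to one for $q$ if $b$ is chosen linear in $\xi$ and close to the infimum. Thus $N=\ind q_2$.

By (\ref{decay}), the weights $f_s^2(1+\rho^2)^2$ lie in $L^p(S^2)$ for some $p>1$. Hence $q_2$ is a compact perturbation of the squared $W^1$-norm, and its index is finite.

If $\det A\neq0$, the $u_s$ are independent. Then $\xi=\xi^\circ+c$ uniquely, with $c$ constant and $\int f_s^2\xi^\circ_s\,\rho\,d\rho=0$ for all $s$. We find
\[
q_1[\xi]=q_1[\xi^\circ]-2\sum_sm_sc_s^2,\qquad q_2[\xi]=q_1[\xi^\circ]+2\sum_sm_sc_s^2 ,
\]
which proves the remaining claims. \fin

\subsection{Matrices with negative entries}

Let $\det A\ne0$. For real numbers $t_s$ put $\xi=c-\sum_st_s\mu_su_s$, with the constant $c$ chosen so that $\xi=\xi^\circ$. Let $C_{ss'}=\int w_sw_{s'}\,d\tau>0$. From (\ref{ode}) and integration by parts,
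\begin{gather*}
\int|\dot\xi|^2d\tau=\sum_{s,s'}B_{ss'}C_{ss'}t_st_{s'},\\
2\int w_sp_s\xi_s\,d\tau=\sum_{s'}B_{ss'}C_{ss'}t_{s'},\qquad 2\int w_sp_s^2\,d\tau=\sum_{s'}B_{ss'}C_{ss'} .
\end{gather*}
Now $q_1=\int(|\dot\xi|^2-2\sum_sw_s\xi_s^2)\,d\tau$ and $\xi_s^2\ge2t_sp_s\xi_s-t_s^2p_s^2$. Therefore
\begin{equation}\label{test}
q_1[\xi]\le\sum_{s<s'}B_{ss'}C_{ss'}(t_s-t_{s'})^2 .
\end{equation}
If $A$ is indecomposable with non-positive off-diagonal entries, the right side is negative definite on the hyperplane $\sum t_s=0$. By the Lemma, $N\ge r-1$.

Now let $A$ be arbitrary, with $A_{ss'}<0$ for one pair. The vectors $u_s$ and $u_{s'}$ are distinct, hence independent by (\ref{ustar}). So the solution with only these two branes has a compactly supported field with $q<0$. The function $Y$ and its derivative depend continuously on all charges, zero values included. The same field, with the other components of $b$ set to zero, thus gives $q<0$ when the other charges are small. This proves (ii).

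\subsection{Block-orthogonal case}

Let $\det A\neq0$, and suppose that all $\beta^s=2\sum_{s'}(A^{-1})_{ss'}$ are positive. For $P_s=\beta^sP$ we have the one-block solution $H_s=(1+Pz)^{\beta^s}$ of \cite{Iv}. Rescale $\rho$ so that $P=1$. Then $f_s^2=4h_s\beta^s(1+\rho^2)^{-2}$, and
\[
2\pi q_1[\xi]=\int_{S^2}\bigl(|\nabla\xi|^2-(\xi,\Lambda\xi)\bigr),\qquad\Lambda\xi=2\sum_sh_s\beta^s\xi_su_s .
\]
The operator $\Lambda$ is symmetric and positive. In the coordinates $\xi_s$ its matrix is $(A_{ss'}\beta^{s'})$. Let $\Lambda_1,\dots,\Lambda_r$ be its eigenvalues. Expansion in Legendre polynomials and (\ref{lem}) give
\begin{equation}\label{BO}
N=\sum_{j=1}^r\#\{\ell\in\mathbb Z:\ \ell\ge1,\ \ell(\ell+1)<\Lambda_j\}.
\end{equation}
For symmetric $2\times2$ matrices, the thresholds $\Lambda_j=\ell(\ell+1)$ are the bifurcation values found for planar Liouville systems in \cite{GGW}.

\subsection{Semisimple Lie algebras}

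Let $A$ be a Cartan matrix, and first take $P_s=n_s=\beta^s$. For $x$ in the Cartan subalgebra,
\[
[X^+,[X^-,x]]=\sum_sn_s\alpha_s(x)\,\alpha_s^\vee .
\]
In the coordinates $\alpha_s(x)$ this operator has the matrix $(A_{ss'}n_{s'})$ of $\Lambda$.

All eigenvalues of ${\rm ad}\,X^0$ are even, and its kernel is the Cartan subalgebra. Under (\ref{triple}), $\cG$ therefore splits into $r$ irreducible modules of integer spins $\ell_j$. These spins are the exponents of $\cG$ \cite{Kos59}. On the zero-weight vector of spin $\ell_j$ the operator equals $\ell_j(\ell_j+1)$, so $\Lambda_j=\ell_j(\ell_j+1)$. Now (\ref{BO}) gives $N=\sum_j(\ell_j-1)$. Since $\sum_j(2\ell_j+1)=\dim\cG$, this is (\ref{count}).

It remains to show that $N$ does not depend on the charges. By Proposition 2 and the relation $\sum_{s'}A_{ss'}n_{s'}=2$, the functions
\[
(1+z)^2f_s^2=Q_s^2(1+z)^2\prod_{s'}H_{s'}^{-A_{ss'}}
\]
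are jointly continuous in the point of $S^2$ and in the parameters $P_{s'}>0$. Hence $q_1$ is the form of a Schr\"odinger operator on zonal functions, with discrete eigenvalues that depend continuously on these parameters.

Its kernel consists of the solutions of $\Delta\xi=-2\sum_sf_s^2\xi_su_s$ that are regular at both poles. Such a solution is determined by $\xi(0)$, so the kernel has dimension at most $r$. Let $u^j$ be the basis dual to $u_j$ in their span. Differentiating $\Delta Y=-\sum_sQ_s^2e^{2Y_s}u_s$ in $Q_j$, we obtain $r$ solutions
\[
\xi^{(j)}=u^j+Q_j\frac{\p Y}{\p Q_j},\qquad\xi^{(j)}(0)=u^j .
\]
By Proposition 2 they are rational in $z$ and finite on $[0,\infty]$, hence smooth on $S^2$.

The kernel thus has dimension exactly $r$ for all $P_s>0$, and no eigenvalue can cross zero. So $\ind q_1$ is constant on this connected set of parameters. By (\ref{lem}), this proves (iii).

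\section{Non-uniform and time-dependent solutions}

\subsection{Absence of non-uniform solutions for $A_{ss'}\ge0$}

Let $\sigma=\eta$. Off the axis, (\ref{E1}) and (\ref{E2}) say that $X=(y+u_*\ln\rho,\Phi)$ is a harmonic map from flat $\R^2\times S^1$ to $\E\times\R^r$ with the metric
\[
|dx|^2+\sum_se^{-2x_s}d\Phi_s^2 .
\]
Take tangent vectors $(\xi,b)$ and $(\tilde\xi,\tilde b)$ of this warped product, in orthonormal components. The numerator of their sectional curvature is
\[
-\sum_s(\xi_s\tilde b_s-\tilde\xi_sb_s)^2-\sum_{s<s'}B_{ss'}(b_s\tilde b_{s'}-b_{s'}\tilde b_s)^2 .
\]
It is non-positive when all $A_{ss'}\ge0$.

The vector $\p_\eta X$ is a Jacobi field along $X$. By the Bochner formula \cite{ES}, $T_{\eta\eta}=|\p_\eta X|^2$ is then subharmonic off the axis. For a regular solution it is smooth, so it is subharmonic everywhere. If it tends to zero at infinity, the maximum principle gives $T_{\eta\eta}\equiv0$.

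This proves the ``only if'' part of (i). The ``if'' part follows from (ii) and (iv).

\subsection{Construction of non-uniform solutions}

We now prove (iv). There are two difficulties. The $\eta$-average of the perturbation may grow logarithmically, and the eigenvalue $-\kappa^2$ may be multiple. For the first we integrate the averaged equation outwards from the axis. For the second we pass to the quotient by translations, an idea familiar from the theory of periodic orbits near an equilibrium \cite{Wei,Mos}.

\head{Step 1: unknowns and equations.} Put $\zeta=k\eta\in\R/2\pi\mathbb Z$, and let $\langle\cdot\rangle$ be the average over $\zeta$. Let $\cW^j$ be the space of fields $\Psi=(\xi,b)(\rho,\zeta)$ in $W^j(\R^2\times S^1)$ with $\langle\Psi\rangle=0$. Let $\cZ$ be the space of radial $\E$-valued functions in $L^1(\R^2)\cap W^2(\R^2)$. For $\vartheta\in\cZ$ define
\[
v(\rho)=\int_0^\rho\ln(\rho/\rho_1)\,\vartheta(\rho_1)\,\rho_1\,d\rho_1 ,
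\]
so that $\Delta v=\vartheta$ and $v(0)=0$. Then
\begin{equation}\label{v}
|v|\le C\|\vartheta\|\ln(2+\rho),\qquad|v'|\le\frac{C\|\vartheta\|}{1+\rho},\qquad\|\nabla^2v\|_{W^2}\le C\|\vartheta\| .
\end{equation}
The last bound holds because $\nabla^2v$ is a double Riesz transform of $\vartheta$.

We seek a solution in the form
\[
y=Y+v+\xi,\qquad\cA_s=\bar\cA_s(\rho)+e^{Y_s+v_s}b_s,\qquad\cD\bar\cA_s=e^{Y_s+v_s}c_s ,
\]
with $\bar\cA_s(0)=0$. Here
\[
c_s=\frac{f_se^{v_s}-\langle e^{-2\xi_s}\hat b_s\rangle}{\langle e^{-2\xi_s}\rangle},\qquad\hat b_s=(\cD_s+v_s')b_s .
\]
Put $J_s=e^{-2\xi_s}(c_s+\hat b_s)$. Then
\[
\langle J_s\rangle=f_se^{v_s},\qquad E_s=e^{-2\xi_s}\bigl[(c_s+\hat b_s)^2+k^2(\p_\zeta b_s)^2\bigr].
\]
Eqs.~(\ref{E1}) and (\ref{E2}) become
\begin{align}
\vartheta+\sum_s(\langle E_s\rangle-f_s^2)u_s&=0,\label{a}\\
-\Delta\xi-k^2\p_\zeta^2\xi-\sum_s(E_s-\langle E_s\rangle)u_s&=0,\label{b}\\
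(\cD_s^*+v_s')J_s-k^2\p_\zeta(e^{-2\xi_s}\p_\zeta b_s)&=0.\label{c}
\end{align}
The left side of (\ref{c}) has zero average, since $(\cD_s^*+v_s')(f_se^{v_s})=0$.

By (\ref{v}), $|e^{v_s}|\le(2+\rho)^{C\|\vartheta\|}$, also for complex $\vartheta$. With (\ref{decay}) this shows that $\vartheta\mapsto f_se^{v_s}\in W^2$ is analytic near $0$. In dimensions two and three, $W^2$ is an algebra of bounded functions. Hence $\hat b_s$, $c_s$ and $J_s$ lie in $W^2$, and $E_s$ lies in $L^1\cap W^2$. The left sides of (\ref{a})--(\ref{c}) thus define a smooth map from a neighbourhood of $(0,0,\kappa)$ in $\cZ\times\cW^3\times\R$ to $\cZ\times\cW^1$.

\head{Step 2: the averaged equation.} At $\vartheta=0$, $\Psi=0$, the derivative of (\ref{a}) in $\Psi$ vanishes, because $\langle\Psi\rangle=0$. The derivative in $\vartheta$ is
\[
\vartheta\mapsto\vartheta+2\sum_sf_s^2v_su_s .
\]
By (\ref{decay}), (\ref{v}) and Rellich's theorem, this is the identity plus a compact operator. An element of its kernel gives a regular solution of $\Delta v=-2\sum_sf_s^2v_su_s$ with $v(0)=0$, and such a solution vanishes. So the operator is invertible.

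The implicit function theorem solves (\ref{a}) for $\vartheta=\vartheta(\Psi,k)=O(\|\Psi\|^2)$. Let $\cR(\Psi,k)\in\cW^1$ denote the left sides of (\ref{b}), (\ref{c}) after this substitution. The map $\cR$ commutes with shifts of $\zeta$, and
\[
\cR(\Psi,k)=(L-k^2\p_\zeta^2)\Psi+O(\|\Psi\|^2).
\]
It also satisfies the identity
\begin{equation}\label{noether}
(\cR(\Psi,k),\p_\zeta\Psi)_{L^2}=\frac12\int\p_\zeta\Bigl(|\xi'|^2+k^2|\p_\zeta\xi|^2+\sum_sE_s\Bigr)=0 .
\end{equation}
This follows by integration by parts, since $v$ and $c_s$ do not depend on $\zeta$.

\head{Step 3: finite-dimensional reduction.} Let $\nu$ be the multiplicity of $-\kappa^2$. On the Fourier mode $e^{ij\zeta}$, $j\neq0$, the operator $L-\kappa^2\p_\zeta^2$ equals $L+j^2\kappa^2\ge(j^2-1)\kappa^2$. Zero is therefore an isolated eigenvalue, with the $2\nu$-dimensional eigenspace
\[
\cK=\{\Psi_1\cos\zeta+\Psi_2\sin\zeta:\ L\Psi_{1,2}=-\kappa^2\Psi_{1,2}\}.
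\]
By elliptic regularity the operator maps $\cW^3\cap\cK^\perp$ isomorphically onto $\cW^1\cap\cK^\perp$.

Write $\Psi=\psi+\Psi^\perp$ with $\psi\in\cK$ and $\Psi^\perp\in\cK^\perp$. The implicit function theorem gives a unique small $\Psi^\perp(\psi,k)=O(\|\psi\|^2)$ for which $\cR\in\cK$. Then
\[
\cR=(k^2-\kappa^2)\psi+O(\|\psi\|^2).
\]
Since $\p_\zeta\Psi^\perp$ is orthogonal to $\cK$, (\ref{noether}) gives $(\cR,\p_\zeta\psi)=0$.

Put $\psi=\eps\hat\psi$ with $\|\hat\psi\|_{L^2}=1$. The function $\eps^{-1}(\cR,\hat\psi)=k^2-\kappa^2+O(\eps)$ is smooth. For small $\eps$ it has a unique zero $k=k(\eps,\hat\psi)=\kappa+O(\eps)$ near $\kappa$, which is smooth in $\hat\psi$ and invariant under shifts.

With this choice of $k$, $\cR$ is a shift-invariant vector field on the sphere $S^{2\nu-1}\subset\cK$. It is tangent to the sphere and orthogonal to the orbits of the shifts. These orbits are the Hopf circles, so $\cR$ is the horizontal lift of a vector field on $\mathbb{CP}^{\nu-1}$. The Euler characteristic of this space is $\nu\neq0$, so the field has a zero. At this zero all of (\ref{a})--(\ref{c}) hold.

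\head{Step 4: properties of the solution.} The fields $y$ and $\cA_s$ lie in $W^3_{\rm loc}$. In Cartesian coordinates, (\ref{E1}) and (\ref{E2}) express their Laplacians as smooth functions of the fields and their first derivatives. By bootstrapping they are smooth, and Proposition 1 applies. The function (\ref{E3}) is periodic in $\eta$.

We have $T_{\eta\eta}=k^2\bigl(|\p_\zeta\xi|^2+\sum_se^{-2\xi_s}(\p_\zeta b_s)^2\bigr)$. It is not identically zero, since $\psi\ne0$. It tends to zero at infinity, since $\p_\zeta\Psi\in W^2$.

Further, $\rho e^{Y_s+v_s}b_s\to0$ as $\rho\to\infty$. Hence $\Phi_s\to\int_0^\infty e^{Y_s+v_s}c_s\,\rho\,d\rho$. Both factors are square integrable, so the fluxes are finite.

It remains to prove completeness. For the uniform solution, both $y^0$ and $y^1+\gamma$ are equal to $\sum_sh_sd(I_s)\ln H_s/(D-2)$. This grows like a positive multiple of $\ln\rho$. For the new solution $|y-Y|\le C\eps\ln(2+\rho)$, and
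\[
T_{\rho\rho}\ge|Y'|^2-2|Y'|(|v'|+|\xi'|).
\]
By the trace theorem, the first derivatives of $\Psi$ have $L^2$-norm $O(\eps)$ on each plane $\eta={\rm const}$. So (\ref{E3}) shows that $\gamma$ falls below its uniform value by at most $C+C\eps\ln(2+\rho)$. For small $\eps$, the functions $y^0$ and $y^1+\gamma$ are therefore bounded below.

Along a geodesic with affine parameter $\lambda$, the quantity $e^{2y^0}dt/d\lambda$ is constant. Hence $dt/d\lambda$ and the spatial speed are bounded, and so is $d\rho/d\lambda$. On bounded ranges of $\rho$ the spatial metric is uniformly equivalent to the complete product metric. Every geodesic thus extends to all $\lambda$. This proves (iv), and with it (i). The last argument also shows that the uniform solutions are complete.

\subsection{Time-dependent solutions}

To prove (v), take $\sigma=t$ and add finite perturbations $\xi$ and $e^{Y_s}b_s$ to (\ref{unif}). Eqs.~(\ref{E1}) and (\ref{E2}) become
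\begin{align*}
\p_t^2\xi&=\Delta\xi+\sum_s\bigl\{e^{-2\xi_s}[(f_s+\cD_sb_s)^2-(\p_tb_s)^2]-f_s^2\bigr\}u_s,\\
\p_t^2b_s&=-\cD_s^*\cD_sb_s-2\xi_s'(f_s+\cD_sb_s)+2\,\p_t\xi_s\,\p_tb_s .
\end{align*}
This system has the form $\p_t^2\Psi+L\Psi={\cal N}(\Psi,\p_t\Psi)$. The map ${\cal N}:W^3\times W^2\to W^2$ is smooth and vanishes to second order at zero.

The $W^j$-norm is equivalent to $\|(L+C)^{j/2}\cdot\|_{L^2}$ for large $C$. By the spectral theorem, the linear evolution on $W^3\times W^2$ therefore has norm at most $Ce^{\kappa t}$ for $t\ge0$. Consider the equation
\[
\Psi(t)=e^{\kappa t}\Psi_0+\int_{-\infty}^t\frac{\sin((t-t_1)\sqrt L)}{\sqrt L}\,{\cal N}(\Psi,\p_t\Psi)(t_1)\,dt_1
\]
in the norm $\sup_{t\le t_0}e^{-\kappa t}\|(\Psi,\p_t\Psi)\|_{W^3\times W^2}$. On a fixed ball the integral term is $O(e^{2\kappa t})$, and its Lipschitz constant is $O(e^{\kappa t_0})$. For $t_0$ sufficiently negative, the contraction principle gives the required solution.

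The same argument works in $W^{j+1}\times W^j$ at early times, for each $j\ge2$. The usual persistence of regularity for semilinear wave equations then makes the solution smooth up to $t_0$. It starts arbitrarily close to the uniform solution and has a fixed non-zero velocity at $t_0$. This completes the proof of Theorem 2.

\section{Examples of fluxbrane solutions}

\subsection{Solutions for algebras $A_1\oplus\dots\oplus A_1$}

For orthogonal intersections $N=0$, and there are no non-uniform fluxbranes. This covers the Melvin solution. It also covers the $F6$, $F3$ and orthogonal $F6\cap F3$ solutions of \cite{Iv} with flat worldvolume, regarded as solutions of (\ref{act}). By (\ref{count}), no other semisimple algebra has $N=0$.

\subsection{Melvin-like solutions for simple Lie algebras}

The solutions reviewed in \cite{BI} have $r$ distinct 2-forms and $I_s=\{1\}$, so the Restrictions are void. Let the scalar kinetic term be positive, and let the worldvolume contain a flat factor $\R^{1,1}$, as it does for $D=4$. Then (\ref{count}) gives the following values.
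\begin{center}
\begin{tabular}{c|cccccccc}
$\cG$&$A_r$&$B_r,\ C_r$&$D_r$&$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\ \hline
$N$&$r(r-1)/2$&$r(r-1)$&$r(r-2)$&$4$&$20$&$30$&$56$&$112$
\end{tabular}
\end{center}
For $r\ge2$ each of these solutions is unstable, whatever its charges, and is a limit of non-uniform fluxbranes.

\subsection{Melvin universe in a model with two gauge fields}

Let $D=4$, with one scalar field, $h_{11}=1$, and two 2-forms with couplings $\lambda_1,\lambda_2$. For two electric branes $B_{ss'}=\frac12+\lambda_s\lambda_{s'}$. Non-uniform flux tubes exist exactly when $\lambda_1\lambda_2<-\frac12$.

Take $\lambda_1=-\lambda_2=\lambda\ne0$ and $Q_1=Q_2=Q$. The scalar field then vanishes, and the metric is that of Melvin,
\[
g=H^2(d\rho^2-dt^2+d\eta^2)+H^{-2}\rho^2d\phi^2,\qquad H=1+\tfrac14Q^2\rho^2 .
\]
Here $\beta^s=\frac12+\lambda^2$, $\Lambda_1=2$ and $\Lambda_2=4\lambda^2$. By (\ref{BO}),
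\[
N=\#\{\ell\ge1:\ \ell(\ell+1)<4\lambda^2\}.
\]
The Melvin universe itself is thus unstable in this model for $\lambda^2>\frac12$. The value $\lambda^2=\frac32$ corresponds to $A_2$ and gives $N=1$, in agreement with (\ref{count}).

\head{Remark 2.} In the two $A_2$ examples of \cite{Iv}, one form carries an electric and a magnetic brane with $d(I_s\cap I_{s'})=1$. Perturbations then produce an off-diagonal stress, and Restriction 2 fails. Theorem 1 and Proposition 2 apply to these examples, but Theorem 2 makes no claim about them.

\section{Conclusions}

For positive kinetic terms, the fluxbranes of \cite{Iv} exist globally and have finite flux for every quasi-Cartan matrix, degenerate or not. Under Restrictions 1 and 2 they belong to a wider family, given by (\ref{met})--(\ref{E3}). This family contains non-uniform fluxbranes precisely when two brane vectors form an obtuse angle. The same condition decides whether some uniform solution has an unstable mode within the ansatz.

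For semisimple Lie algebras the polynomial structure of $H_s$ makes the number of these modes independent of the charges. It equals the number of non-simple positive roots.

The non-uniform solutions were constructed for small amplitude and are not in closed form. Their continuation to large amplitude remains open, as do the end state of the instability and the effect of Chern--Simons terms.

\end{document}
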